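\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathcal O}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[Branching processes in stationary environment]
{Limit theorems for critical multitype branching processes in a stationary ergodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z_n)_{n\ge0}$ be a critical branching process with finitely many types in a stationary ergodic environment. We assume positive mean matrices, logarithmic moments of order two, and the Maxwell--Woodroofe condition with positive variance for the associated walk $(S_n)_{n\ge0}$. We prove that the survival probability, given the past of the environment, is equivalent to $u/\sqrt n$ with $0<u<\infty$. Conditioned on survival, the rescaled path of $\log|Z_n|$ converges to the Brownian meander, and $|Z_n|e^{-S_n}$ has a limit law on $(0,\infty)$. No Markov property, recurrence, spectral gap, non-lattice condition or Furstenberg--Kesten condition is used. The rate in the dependence condition cannot be relaxed.
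\end{abstract}

\maketitle

\section{Introduction and main results}

Branching processes in random environment were introduced by Smith and Wilkinson \cite{SW} for independent environments and by Athreya and Karlin \cite{AK} for stationary ergodic ones. The extinction criterion was obtained in the stationary setting from the start, but the limit theory of the critical case has needed much more structure. For one type and an i.i.d.\ environment, the $n^{-1/2}$ law for the survival probability is due to Kozlov \cite{Koz} and Geiger and Kersting \cite{GK}. A general theory, which also covers heavy tails, was given by Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV}. Discrete Markovian environments were studied by Le Page and Ye \cite{LY} and Dyakonova \cite{Dy}. For a finite Markov chain, Grama, Lauvergnat and Le Page found the exact survival asymptotics \cite{GLL19} and then the conditional limit theorems, including a Yaglom-type theorem \cite{GLL22}. For several types and an i.i.d.\ environment, the corresponding results are due to Le Page, Peign\'e and Pham \cite{LPP18,LPP21} and Vatutin and Dyakonova \cite{VD}. These assume the Furstenberg--Kesten condition, which bounds the ratios of the entries of the mean matrices. For correlated Gaussian or associated environments, the exponent of the survival probability was identified in \cite{ADGP,CG}, without an asymptotic equivalent.

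Two further goals are named in \cite{GLL22}: Markovian environments that are not recurrent, and processes with several types. We treat both at once, for stationary environments satisfying a classical sufficient condition for the central limit theorem.

Let $\theta$ be an invertible measure preserving transformation of a probability space $(\Omega,\F,\bP)$. Let $\F_0\subset\theta^{-1}\F_0$ be a sub-$\sigma$-field, and set $\F_n=\theta^{-n}\F_0$.

\begin{condition}\label{C1}
The transformation $\theta$ is ergodic.
\end{condition}

Fix a number of types $d\ge1$. Let $f_0=(f_0^1,\dots,f_0^d)$ be an $\F_0$-measurable family of probability laws on $\mathbb N^d$, and set $f_n=f_0\circ\theta^n$. Given $\omega\in\Omega$, particles reproduce independently. A particle of type $i$ in generation $n-1$ has an offspring vector $\xi_n^i$ of law $f_n^i$. The row vector $Z_n$ counts the particles of generation $n$ by type, and $|x|$ denotes the $\ell^1$ norm. We write $P_z^\omega$ for the law of the process given $\omega$ and $Z_0=z$, and
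\[
\PP_z=\bP(d\omega)P_z^\omega,\qquad \PP_z^0=\PP_z(\,\cdot\mid\F_0).
\]
In a \emph{Markovian environment}, $f_n$ is a function of $X_n$, where $(X_n)$ is a stationary Markov chain with marginal law $\nu$, and $\F_n=\sigma(X_k,\,k\le n)$. Then $\PP^0_z$ describes the process when the chain is started at $X_0$.

Let $M_n(i,j)=E^\omega\xi^i_n(j)$ be the mean matrix. Let $\kappa_n\in[0,\infty]$ be the smallest number such that
\[
M_n(i,j)\ge e^{-\kappa_n}\quad\text{and}\quad E^\omega|\xi_n^i|^2\le e^{\kappa_n}\qquad\text{for all } i,j .
\]

\begin{condition}\label{C2}
$\bE\kappa_0^2<\infty$.
\end{condition}

Under this condition there is a stationary adapted sequence of probability row vectors $v_n$ with $v_{n-1}M_n=e^{\rho_n}v_n$, where $\rho_n=\rho_0\circ\theta^n$ is real (see Section \ref{S3}). The associated walk $(S_n)_{n\in\mathbb Z}$ is defined by $S_0=0$ and $S_n-S_{n-1}=\rho_n$. Let $\Lambda_n$ be the logarithm of the largest row sum of $M_1\cdots M_n$. Then
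\begin{equation}\label{SL}
S_n\le\Lambda_n\le S_n+2\kappa_0 .
\end{equation}
For $d=1$ we simply have $S_n=\Lambda_n=\sum_{k=1}^n\log M_k$.

Our only restriction on the dependence is the condition of Maxwell and Woodroofe \cite{MW}.

\begin{condition}\label{C3}
We have
\[
\sum_{n\ge1}\frac{\|\bE(\Lambda_n\mid\F_0)\|_2}{n^{3/2}}<\infty
\qquad\text{and}\qquad
\sigma^2:=\lim_{n\to\infty}\frac{\bE\Lambda_n^2}{n}>0 .
\]
\end{condition}

By \eqref{SL}, one may replace $\Lambda_n$ by $S_n$ here. Convergence of the series implies that the limit $\sigma^2$ exists. It also implies that the Lyapunov exponent $\bE\rho_0$ vanishes, so the process is critical. Conversely, for a critical process the series converges in the following cases.
\begin{itemize}
\item The environment is i.i.d. Then $\bE(\Lambda_n\mid\F_0)=\bE\Lambda_n$ is bounded, by \eqref{SL}.
\item The environment is Markovian with a spectral gap in $L^2(\nu)$. Discarding the first $c\log n$ matrices gives $\|\bE(\Lambda_n\mid\F_0)\|_2=O(\log n)$.
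\item We have $d=1$ and $\rho_n=\rho(X_n)$, and the Poisson equation for $\rho$ has a solution in $L^2(\nu)$. An example is the symmetric walk $X_{n+1}=X_n\pm\alpha$ on $\mathbb R/\mathbb Z$, with $\alpha$ irrational and $\rho$ a centred trigonometric polynomial. This chain is not Harris recurrent and has no spectral gap in $L^2(\nu)$.
\end{itemize}

The next condition is needed only for statements averaged over $\F_0$.

\begin{condition}\label{C4}
There is $\ee_0>0$ such that one of the following holds almost surely:

\textup{(a)} $d=1$ and $P^\omega(\xi_0\ge2)\ge\ee_0P^\omega(\xi_0=1)^2$;

\textup{(b)} $P^\omega(\xi_0^i(j)\ge2)\ge\ee_0E^\omega|\xi_0^i|$ for all $i,j$.
\end{condition}

Alternative (a) holds for all Poisson and geometric laws, and under Condition 4 of \cite{GLL22}.

Our first result gives the exact asymptotics of the survival probability.

\begin{theorem}\label{T1}
Assume Conditions \ref{C1}--\ref{C3}. For every $z\ne0$ there is an $\F_0$-measurable variable $u(z)$, almost surely positive and finite, such that
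\[
\sqrt n\,\PP^0_z(Z_n\ne0)\longrightarrow u(z)\quad\text{in $\bP$-probability}.
\]
If Condition \ref{C4} also holds, the convergence takes place in $L^1(\bP)$, and
\[
\PP_z(Z_n\ne0)\sim \frac{\bE u(z)}{\sqrt n}.
\]
\end{theorem}

The last assertion does need an extra assumption. Take $d=1$ and a stationary renewal set whose gaps have a tail of order $n^{-5/4}$. At renewal times use geometric laws with means $e^{\pm1}$, the signs being fair and independent. At other times let every particle have one child. Conditions \ref{C1}--\ref{C3} hold, but $\PP_1(Z_n\ne0)\ge cn^{-1/4}$.

The second result is a functional Yaglom-type theorem. Let $S^{(n)}\in C[0,1]$ interpolate linearly the values $S^{(n)}(k/n)=S_k/(\sigma\sqrt n)$, and let $B^+$ be the Brownian meander.

\begin{theorem}\label{T2}
Assume Conditions \ref{C1}--\ref{C3}. For every $z\ne0$, $\ee>0$ and bounded continuous $F$ on $C[0,1]$, in $\bP$-probability,
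\begin{gather*}
\EE^0_z\big(F(S^{(n)})\mid Z_n\ne0\big)\longrightarrow EF(B^+),\\
\PP^0_z\Big(\max_{k\le n}\big|\log|Z_k|-S_k\big|>\ee\sqrt n\ \Big|\ Z_n\ne0\Big)\longrightarrow0 .
\end{gather*}
In particular, for $t\ge0$,
\[
\PP_z^0\Big(\frac{\log|Z_n|}{\sigma\sqrt n}\le t\ \Big|\ Z_n\neq0\Big)\longrightarrow1-e^{-t^2/2}.
\]
\end{theorem}

The third result describes the size and the composition of the surviving population on a finer scale.

\begin{theorem}\label{T3}
Assume Conditions \ref{C1}--\ref{C3}. For every $z\ne0$ there is an $\F_0$-measurable probability measure $\mu_z$ on $(0,\infty)$ such that, for every $\ee>0$ and bounded continuous $\varphi$ on $(0,\infty)$, in $\bP$-probability,
\begin{gather*}
\EE_z^0\big(\varphi(|Z_n|e^{-S_n})\mid Z_n\ne0\big)\longrightarrow\int\varphi\,d\mu_z,\\
\PP_z^0\Big(\Big|\frac{Z_n}{|Z_n|}-v_n\Big|>\ee\ \Big|\ Z_n\ne0\Big)\longrightarrow0 .
\end{gather*}
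\end{theorem}

Under Condition \ref{C4}, Theorems \ref{T2} and \ref{T3} also hold with $\PP_z$ in place of $\PP_z^0$, and with a deterministic measure in place of $\mu_z$. For a Markovian environment, Proposition \ref{Pjoint} adds the asymptotic independence of $X_n$. If the state space is countable, convergence in probability means convergence from every state charged by $\nu$. Thus the four theorems of \cite{GLL22} are special cases. For a general state space we claim neither convergence from every starting point nor a rate.

The last result shows that the series in Condition \ref{C3} cannot be weakened by any weight tending to zero. This is the sense in which Peligrad and Utev \cite{PU} proved it optimal for the central limit theorem.

\begin{theorem}\label{T4}
Let $a_n\ge0$ and $a_n\to0$. There is a single-type environment with geometric offspring laws and bounded centred $\rho_0$, satisfying Conditions \ref{C1}, \ref{C2} and \ref{C4}, such that
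\[
\sum_{n\ge1}a_n\frac{\|\bE(\Lambda_n\mid\F_0)\|_2}{n^{3/2}}<\infty,\qquad
\liminf_{n\to\infty}\frac{\bE\Lambda_n^2}n>0,
\]
and yet $\sqrt n\,\PP_1(Z_n\ne0)$ is unbounded.
\end{theorem}

The proofs in \cite{GLL19,GLL22} use a conditioned local limit theorem, which is not available here. We replace it by a pathwise inequality. Start one family at each past time at which the local environment is not too degenerate. Given the environment, the expected number of these families whose size at time $0$ lies in $[1,e^x]$ is at most $C(1+x)$ (Lemma \ref{Locc}). By stationarity, this implies that a population conditioned to survive sees a typical environment at most times, although survival is a rare event. The ordinary invariance principle can then be applied at such times.

Three ideas come from earlier work. Summing over starting times to estimate persistence probabilities goes back to Molchan \cite{Mol} and to Aurzada, Guillotin-Plantard and P\`ene \cite{AGP}. Comparing the survival probability with the mean of the killed walk, using only Donsker's theorem, is the method of Denisov, Sakhanenko and Wachtel \cite{DSW} for independent increments. Our Lemma \ref{Lwald} is related to the dyadic estimate \cite[Lemma 2.2]{PU}.

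The paper is organized as follows. Section \ref{S2} proves limit theorems for a class of killed processes driven by a stationary walk. Section \ref{S3} shows that $\log|Z_n|$ belongs to this class. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

Throughout, $c$ is a positive constant that may change from line to line, and $\|\cdot\|_2$ is the norm of $L^2(\bP)$. We write $x^\pm=\max(\pm x,0)$ and $\EE(Y;A)=\EE(Y\1_A)$. The letter $B$ denotes a standard Brownian motion.

\section{Killed processes driven by a stationary walk}\label{S2}

\subsection{Conditioned limit theorems}

In this section $\rho_0\in L^2(\bP)$ is any $\F_0$-measurable variable. We assume Condition \ref{C1}, and Condition \ref{C3} with $S_n$ in place of $\Lambda_n$. Set
\[
G_m=\bE(S_m\mid\F_0),\qquad L_n=\min_{0\le j\le n}S_j,\qquad R_n=\max_{0\le i,j\le n}|S_i-S_j|,
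\]
and $\mathbb D=\{1,2,4,8,\dots\}$. The first two points below are Lemma 2.7 and Theorem 1.1 of \cite{PU}. The third follows from Theorem 1 and Proposition 3 of \cite{GP}.

\begin{proposition}\label{Pknown}\leavevmode
\begin{enumerate}
\item $\sum_{m\in\mathbb D}m^{-1/2}\|G_m\|_2<\infty$.
\item The sequence $R_n^2/n$ is uniformly integrable.
\item $\bE(F(S^{(n)})\mid\F_0)\to EF(B)$ in $L^1$ for every bounded continuous $F$.
\end{enumerate}
\end{proposition}

Let $\mathfrak d_n$ be the bounded Lipschitz distance between the law of $B$ and the conditional law of $S^{(n)}$ given $\F_0$. By point 3, $\mathfrak d_n\to0$ in probability.

A \emph{killed process} consists of the following objects:
\begin{itemize}
\item a measurable space with a filtration $(\HH_n)_{n\ge0}$;
\item an adapted sequence $H_n\in[0,\infty)\cup\{-\infty\}$, with $H_0\ge0$ and $-\infty$ absorbing;
\item finite measures $P^\omega$ such that $\omega\mapsto P^\omega(A)$ is $\F_n$-measurable for $A\in\HH_n$.
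\end{itemize}
We set
\[
\zeta=\inf\{n:H_n=-\infty\},\quad w_n=P^\omega(\zeta>n),\quad \PP=\bP(d\omega)P^\omega,\quad \G_n=\F_n\otimes\HH_n .
\]
The total mass $w_0$ need not equal $1$. For a function $g$ of $\omega$ we have $\EE(g\mid\G_n)=\bE(g\mid\F_n)$. On $\{\zeta>k\}$ let
\[
D_{k,j}=(H_{k+j}-H_k)-(S_{k+j}-S_k)\in[-\infty,\infty).
\]
The central object is the random measure on $[0,\infty)$
\[
\OO=\sum_{k\ge0}P^\omega(\zeta>k,\ H_k\in\cdot\,)\circ\theta^{-k}.
\]

We call the process \emph{admissible} if there are a constant $C$ and an $\F_0$-measurable $\gamma_0\ge0$ in $L^2(\bP)$ with the following properties. Put $\gamma_j=\gamma_0\circ\theta^j$ and $\Gamma_n=\max_{0\le j\le n}\gamma_j+2\log(2n)$. Almost surely, for all $x,t\ge0$, $k\ge0$ and $j,n\ge1$,
\begin{gather}
\OO([0,x])\le C(1+x),\tag{A1}\\
P^\omega(H_0>\gamma_0+t)\le e^{-t},\qquad E^\omega(e^{D_{k,j}}\mid\HH_k)\le e^{\gamma_k},\tag{A2}\\
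P^\omega\Big(\min_{j\le n}D_{k,j}<-\Gamma_n\circ\theta^k\ \Big|\ \HH_k\Big)\le\exp\big((\Gamma_n-L_n)\circ\theta^k-H_k\big).\tag{A3}
\end{gather}
The conditional bounds are required on $\{\zeta>k\}$. Since $\gamma_0\in L^2$, we have $\|\Gamma_n\|_2=o(\sqrt n)$. Integration by parts in (A1) gives
\begin{equation}\label{intO}
\int(1+h)^p\min\big(1,e^{(a-h)/2}\big)\,\OO(dh)\le c(1+a)^{p+1},\qquad a\ge0,\ p\in\{0,1\}.
\end{equation}

The main result of this section is the following.

\begin{proposition}\label{Pmain}
Let the process be admissible. For every $l\ge0$ there is a $\G_l$-measurable $u_l\in L^1(\PP)$ such that, for every bounded continuous $F$,
\[
\sqrt n\,\EE\big(F(S^{(n)});\zeta>n\mid\G_l\big)\longrightarrow u_l\,EF(B^+)\quad\text{in }L^1(\PP).
\]
Moreover, $\sqrt n\,\PP(\max_{j\le n}|H_j-S_j|>\ee\sqrt n,\ \zeta>n)\to0$ for every $\ee>0$.
\end{proposition}

In the next two subsections the process is assumed admissible.

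\subsection{Consequences of stationarity}

Set $R_n^*=R_n+\max_{j\le n}H_j$.

\begin{lemma}\label{Lbasic}\leavevmode
\begin{enumerate}
\item For $l\ge0$ and $m\ge1$,
\[
\Big\|\sum_{k=l}^{l+m-1}w_k\circ\theta^{-k}\Big\|_2+\Big\|\sum_{k\ge0}P^\omega(k<\zeta\le k+m)\circ\theta^{-k}\Big\|_2\le c\sqrt m .
\]
\item For every measurable $g\ge0$ on $\Omega$,
\begin{equation}\label{transport}
\frac1m\sum_{k=l}^{l+m-1}\EE(g\circ\theta^k;\zeta>k)\le\frac{c\|g\|_2}{\sqrt m}.
\end{equation}
In particular $\PP$ is finite and $\PP(\zeta>n)\le c/\sqrt n$.
\item The function $\beta(a)=\limsup_n\EE(R_n^*;R_n^*\ge a\sqrt n,\zeta>n)$ is finite on $[0,\infty)$ and tends to $0$ at infinity. Also $\EE(S_n^-;\zeta>n)\to0$.
\item $\EE S_\zeta^-<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and (A2), $w_0\le C(1+\gamma_0)+1$, so $w_0\in L^2(\bP)$. Let
\[
Y=\sup_{j<\zeta}\big(H_j-S_j-2\log(j+1)\big)^+.
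\]
Since $H_j-S_j=H_0+D_{0,j}$, property (A2) and Markov's inequality give
\begin{equation}\label{Ytail}
P^\omega(Y>2\gamma_0+2t)\le(1+w_0)e^{-t},\qquad t\ge0.
\end{equation}
Hence $\EE Y<\infty$.

1. Apply \eqref{Ytail} with $t=\log m$, and put $x=(R_m+2\Gamma_m)\circ\theta^{-m}$. We get
\[
\sum_{k<m}w_k\circ\theta^{-k}\le\OO([0,x])+\frac1m\sum_{k<m}(1+w_0\circ\theta^{-k}).
\]
The right side has norm at most $c\sqrt m$. The case $l>0$ follows from $w_k\le w_{k-l}$. By (A3), the second sum is at most $\int\min(1,e^{\Gamma_m+R_m-h})\,\OO(dh)$, and \eqref{intO} applies.

2. We have $\EE(g\circ\theta^k;\zeta>k)=\bE(g\cdot w_k\circ\theta^{-k})$. Use point 1 and the Cauchy--Schwarz inequality.

3. For $0\le k\le n$ we have $R_n\le R_{2n}\circ\theta^{k-n}$. Thus \eqref{transport} gives
\[
\EE\big((R_n-a\sqrt n)^+;\zeta>n\big)\le c\,\big\|(R_{2n}/\sqrt n-a)^+\big\|_2 .
\]
By Proposition \ref{Pknown}, this is bounded and tends to $0$ as $a\to\infty$, uniformly in $n$. Put $Y_n=Y+2\log(n+1)$, so that $\EE(Y_n;\zeta>n)\to0$. On $\{\zeta>n\}$ we have $S_n^-\le Y_n$ and $R_n^*\le2R_n+Y_n$. Therefore
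\[
R_n^*\1_{\{R_n^*\ge4a\sqrt n\}}\le4(R_n-a\sqrt n)^++2Y_n,
\]
and both claims follow.

4. We have $S_\zeta^-\le(H_{\zeta-1}+\rho_\zeta)^-+Y+2\log\zeta$. The last two terms are integrable, and
\[
\EE(H_{\zeta-1}+\rho_\zeta)^-\le\sum_{k\ge0}\EE\big((H_k+\rho_{k+1})^-;\zeta>k\big)
=\bE\int(h+\rho_1)^-\,\OO(dh).
\]
By (A1) this is at most $C\,\bE(|\rho_1|+\rho_1^2)$.
\end{proof}

The next lemma takes the place of the optional stopping theorem. A \emph{weight starting at $l$}, where $l\ge0$, is a non-decreasing $(\G_k)$-adapted sequence $J_k\in[0,1]$ with $J_k=0$ for all integers $k<l$. Put
\begin{align*}
a_m(J)&=\Big\|\sum_{k\ge0}E^\omega(J_k-J_{k-m};\zeta>k)\circ\theta^{-k}\Big\|_2,\\
b_{m,l}&=\Big\|\sum_{k\ge l}P^\omega(k<\zeta\le k+m)\circ\theta^{-k}\Big\|_2 .
\end{align*}
By Lemma \ref{Lbasic}, $b_{m,l}\le c\sqrt m$, and $b_{m,l}\to0$ as $l\to\infty$.

\begin{lemma}\label{Lwald}
Let $J$ be a weight starting at $l$ with $a_m(J)=O(\sqrt m)$, and let $I_k=J_k\1_{\{\zeta>k\}}$. Then
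\[
U_N=\frac1N\sum_{n=1}^N\EE\Big(\sum_{k<n}I_k\rho_{k+1}\ \Big|\ \G_l\Big)
\]
converges in $L^1(\PP)$. The norm of the limit is at most $\sum_{m\in\mathbb D}(a_m(J)+b_{m,l})\|G_m\|_2/(2m)$.
\end{lemma}

\begin{proof}
Let $\chi_k=\min(1,(1-k/N)^+)$ for $k\in\mathbb Z$. Then $U_N=\sum_k\chi_k\EE(I_k\,G_1\circ\theta^k\mid\G_l)$. We have $G_{2m}=G_m+\bE(G_m\circ\theta^m\mid\F_0)$, and $G_m/m\to0$ along $\mathbb D$. Telescoping gives
\[
G_1=\sum_{m\in\mathbb D}\frac{1}{2m}\,\bE\big(G_m-G_m\circ\theta^m\mid\F_0\big)
\]
in $L^2(\bP)$, hence in $L^1(\PP)$. Inserting this and shifting the index $k$, we obtain
\[
U_N=\sum_{m\in\mathbb D}\frac1{2m}\,\EE\Big(\sum_{k\ge0}\big[\chi_{k-m}(I_k-I_{k-m})-(\chi_{k-m}-\chi_k)I_k\big]\,G_m\circ\theta^k\ \Big|\ \G_l\Big).
\]
For the first term in the bracket, note that
\[
|I_k-I_{k-m}|\le(J_k-J_{k-m})\1_{\{\zeta>k\}}+\1_{\{l\le k-m<\zeta\le k\}}.
\]
By stationarity and the Cauchy--Schwarz inequality,
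\[
\EE\sum_k|I_k-I_{k-m}|\,|G_m|\circ\theta^k\le(a_m(J)+b_{m,l})\|G_m\|_2 .
\]
So this part converges in $L^1(\PP)$ as $N\to\infty$.

For the second term, $0\le\chi_{k-m}-\chi_k\le\min(1,m/N)\1_{\{k<N+m\}}$. By \eqref{transport}, its contribution has norm at most
\[
c\min(1,m/N)\sqrt{N+m}\,\|G_m\|_2 .
\]
This is bounded by $c\sqrt m\,\|G_m\|_2$ and tends to $0$ as $N\to\infty$. Point 1 of Proposition \ref{Pknown} now allows dominated convergence in the sum over $m$.
\end{proof}

\begin{lemma}\label{Lmean}
We have $\EE|S_\zeta|<\infty$. For every $l\ge0$, the Ces\`aro means of $\EE(S_n;\zeta>n\mid\G_l)$ converge in $L^1(\PP)$.
\end{lemma}

\begin{proof}
The weight $J_k=\1_{\{k\ge l\}}$ satisfies $a_m(J)\le c\sqrt m$ by Lemma \ref{Lbasic}. For $n\ge l$,
\[
\sum_{k<n}I_k\rho_{k+1}=S_n\1_{\{\zeta>n\}}+S_\zeta\1_{\{\zeta\le n\}}-S_{l\wedge\zeta}.
\]
Take $l=0$. By Lemma \ref{Lwald} and points 3 and 4 of Lemma \ref{Lbasic}, the Ces\`aro means of $\EE(S_\zeta^+;\zeta\le n)$ are bounded. Thus $S_\zeta$ is integrable. The second assertion now follows from the same identity and Lemma \ref{Lwald}.
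\end{proof}

\subsection{Proof of Proposition \ref{Pmain}}

Let $F$ be $1$-Lipschitz with $|F|\le1$ and $EF(B^+)=0$. Put
\[
\Theta_n=\min\Big(1,\ \max_{j\le n}\frac{|H_j-S_j|}{\sigma\sqrt n}\Big).
\]
The main task is to prove that
\begin{equation}\label{goal}
\sqrt n\,\EE\big|\EE(F(S^{(n)});\zeta>n\mid\G_l)\big|+\sqrt n\,\EE(\Theta_n;\zeta>n)\longrightarrow0 .
\end{equation}

\emph{Step 1: a Brownian estimate.}
For $x\ge0$, $s\in[0,1/2]$ and $b\in C[0,1]$, let $b^{x,s}(t)=x+b((t-s)^+)$. Set
\[
\Psi(x,s)=E\big(F(B^{x,s});\min B^{x,s}>0\big).
\]
The variable $\min B^{x,s}$ is at most $x$ and has a density bounded by $2$, so $P(\min B^{x,s}>0)\le2x$. By \cite[Theorem 2.1]{DIM}, $B$ conditioned on $\min_{[0,1]}B>-x$ converges in law to $B^+$ as $x\downarrow0$. By scaling, so does $B^{x,s}$ conditioned to be positive, as $x+s\to0$. Therefore
\[
\vartheta(t)=\min(1,t)+\sup\big\{|\Psi(x,s)|/x:\ x>0,\ s\le1/2,\ x+s\le t\big\}
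\]
is bounded and non-decreasing, and tends to $0$ as $t\to0$.

\emph{Step 2: restarting at time $k$.}
Choose numbers $t_n\to\infty$ such that $t_n/\sqrt n\to0$ slowly enough to have $\bP(\Gamma_n>t_n)\to0$ and $\mathfrak d_n\sqrt n/t_n\to0$ in probability. Set
\[
e_n=\min\Big(1,\ \frac{t_n}{\sqrt n}+\frac{\mathfrak d_n\sqrt n}{t_n}+e^{-t_n}+\bP(\Gamma_n>t_n\mid\F_0)\Big).
\]
Then $\|e_n\|_2\to0$. Fix $k\le n/2$ and work on $\{\zeta>k\}$. Put
\[
b=S^{(n)}\circ\theta^k,\qquad s=\frac kn,\qquad x=\frac{H_k}{\sigma\sqrt n},\qquad r_k=\frac{R_k^*}{\sigma\sqrt n}\ge x,
\]
and let $h=H_k+L_{n-k}\circ\theta^k=\sigma\sqrt n\min b^{x,s}$.

The law of $b$ given $\G_k$ is at distance $\mathfrak d_n\circ\theta^k$ from that of $B$. Approximating indicators by Lipschitz functions with slope of order $\sqrt n/t_n$, we obtain
\begin{equation}\label{BL}
\begin{gathered}
\PP(|h|\le2t_n\mid\G_k)\le c\,e_n\circ\theta^k,\qquad \PP(h>0\mid\G_k)\le2x+c\,e_n\circ\theta^k,\\
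\big|\EE(F(b^{x,s});h>0\mid\G_k)-\Psi(x,s)\big|\le c\,e_n\circ\theta^k .
\end{gathered}
\end{equation}

Suppose that $\Gamma_n\circ\theta^k\le t_n$, and condition on $\omega$ and $\HH_k$. By (A2), $\max_{j\le n-k}D_{k,j}\le2t_n$ except with probability at most $e^{-t_n}$. If $h<-2t_n$, this bound forces $\zeta\le n$, because $H$ is non-negative before $\zeta$. If $h>2t_n$, then (A3) gives $\min_{j\le n-k}D_{k,j}\ge-t_n$, and in particular $\zeta>n$, except with probability at most $e^{-t_n}$.

Consequently, outside an event of $\G_k$-conditional probability at most $c\,e_n\circ\theta^k$, the events $\{\zeta>n\}$ and $\{h>0\}$ coincide, and on them
\[
\Theta_n\le\min(1,r_k)+\frac{2t_n}{\sigma\sqrt n}.
\]
Also $\|S^{(n)}-b^{x,s}\|_\infty\le r_k$. Together with \eqref{BL}, this gives, on $\{\zeta>k\}$,
\begin{equation}\label{restart}
\big|\EE(F(S^{(n)});\zeta>n\mid\G_k)\big|+\EE(\Theta_n;\zeta>n\mid\G_k)\le c\,r_k\,\vartheta(r_k+k/n)+c\,e_n\circ\theta^k .
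\end{equation}

\emph{Step 3: averaging over $k$.}
Let $0<\alpha<1/6$ and $m=\lceil\alpha n\rceil$. Integrate \eqref{restart} over $\{\zeta>k\}$, multiply by $\sqrt n$, and average over $m\le k<2m$. For large $n$ these indices satisfy $l\le k\le3\alpha n$. By \eqref{transport}, the last term contributes at most $c\|e_n\|_2/\sqrt\alpha$, which tends to $0$. Split the other term according to whether $r_k\le\alpha^{1/4}$. The upper limit of the left side of \eqref{goal} is then at most
\[
c\,\beta(0)\,\vartheta(\alpha^{1/4}+3\alpha)+c\,\beta(\sigma\alpha^{-1/4}/2).
\]
Letting $\alpha\to0$ proves \eqref{goal}, and with it the second assertion of the proposition.

\emph{Step 4: the limit.}
Put $p_n=\sqrt n\,\PP(\zeta>n\mid\G_l)$. By \eqref{goal}, for every bounded Lipschitz $F$,
\begin{equation}\label{ratio}
\sqrt n\,\EE(F(S^{(n)});\zeta>n\mid\G_l)-p_nEF(B^+)\longrightarrow0\quad\text{in }L^1(\PP).
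\end{equation}
Apply this to truncations of $b\mapsto b(1)$, and remove the truncation by point 3 of Lemma \ref{Lbasic}. Since $EB^+(1)=\sqrt{\pi/2}$, we get
\[
\EE(S_n;\zeta>n\mid\G_l)-\sigma\sqrt{\pi/2}\;p_n\longrightarrow0\quad\text{in }L^1(\PP).
\]
By Lemma \ref{Lmean}, the Ces\`aro means of $p_n$ converge in $L^1(\PP)$ to some $u_l$. So do the averages $p_n^+$ and $p_n^-$ of $p_k$ over $n<k\le(1+\alpha)n$ and over $(1-\alpha)n<k\le n$. As $p_k/\sqrt k$ is non-increasing,
\[
(1+\alpha)^{-1/2}p_n^+\le p_n\le(1-\alpha)^{-1/2}p_n^- .
\]
Hence $p_n\to u_l$ in $L^1(\PP)$, and \eqref{ratio} gives the first assertion for Lipschitz $F$. A bounded continuous function is the monotone limit of bounded Lipschitz functions, both from above and from below. The general case follows.\qed

\medskip
We shall also need a criterion for a weight to be negligible on the survival event.

\begin{lemma}\label{Lneg}
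For each $l$, let $J^l$ be a weight starting at $l$. Assume that
\begin{enumerate}
\item[(i)] $a_m(J^l)\le c\sqrt m$ for all $l,m$, and $a_m(J^l)\to0$ as $l\to\infty$ for each $m$;
\item[(ii)] $\EE\sum_{k<\zeta}(J^l_k-J^l_{k-1})S_k^+\to0$ as $l\to\infty$.
\end{enumerate}
Then $\lim_{l\to\infty}\limsup_{n\to\infty}\sqrt n\,\EE(J_n^l;\zeta>n)=0$.
\end{lemma}

\begin{proof}
With $I_k=J_k^l\1_{\{\zeta>k\}}$, summation by parts gives
\[
I_nS_n\le\sum_{k<n}I_k\rho_{k+1}+\sum_{k<\zeta}(J^l_k-J^l_{k-1})S_k^++|S_\zeta|\1_{\{\zeta>l\}}.
\]
Let $\ee_l$ be the upper limit of the Ces\`aro means of $\EE(I_nS_n^+)$. Recall that $\EE(S_n^-;\zeta>n)\to0$. Lemmas \ref{Lwald} and \ref{Lmean}, with (i), (ii) and dominated convergence, show that $\ee_l\to0$. For $0<\alpha<1$ and $n<k\le(1+\alpha)n$,
\[
\EE I_n\le\frac{\EE(I_kS_k^+)}{\alpha\sqrt k}+\PP(\zeta>k,\ S_k\le\alpha\sqrt k)+\PP(n<\zeta\le k).
\]
Average over $k$ and use Proposition \ref{Pmain}. We get $\limsup_n\sqrt n\,\EE I_n\le2\ee_l/\alpha^2+c\alpha$. Let $l\to\infty$ and then $\alpha\to0$.
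\end{proof}

\subsection{A lower bound}

Proposition \ref{Pmain} does not exclude $u_0=0$. We obtain positivity from an auxiliary process whose initial measure exactly replaces the mass lost by killing.

\begin{lemma}\label{Llow}
Let $\eta_0\ge0$ be $\F_0$-measurable with $\log(1+\eta_0)\in L^2(\bP)$, and set $\eta_j=\eta_0\circ\theta^j$. There are variables $w_n\ge0$ such that $\sqrt n\,\bE(w_n\mid\F_0)$ converges in $L^1(\bP)$ to a limit with positive mean, and
\[
w_n\le\frac{2(1+e^{\rho_0}+\eta_0)}{1+\sum_{j=1}^n\eta_je^{-S_j}} .
\]
If $\eta_0=0$, then also $w_n\le\rho_0^+\1_{\{\rho_0+L_n>0\}}$.
\end{lemma}

\begin{proof}
Let $s_n(h)=\1_{\{h>0,\ h>\rho_n\}}\exp(-\eta_ne^{-h})$. Under $P^\omega$, let $H_0$ have density $1-s_0(h)$ on $(0,\infty)$. Given $H_{n-1}=h$, let $H_n=h+\rho_n$ with probability $s_n(h+\rho_n)$, and $H_n=-\infty$ otherwise.

Take $\gamma_0=\log(1+e^{\rho_0}+\eta_0)$. Then $1-s_0(h)\le e^{\gamma_0-h}$ and $D_{k,j}\in\{0,-\infty\}$, which gives (A2). Property (A3) is trivial if $H_k+L_n\circ\theta^k\le0$. Otherwise it follows by adding up the killing probabilities.

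The $k$-th term of $\OO$ has density
\[
\big(1-s_{-k}(h+S_{-k})\big)\prod_{-k<j\le0}s_j(h+S_j),\qquad h>0 .
\]
The sum over $k\le n$ telescopes to $1-\prod_{j=-n}^0s_j(h+S_j)$. This is at most $1$, so (A1) holds. It equals $1$ for $0<h\le-S_{-n}$, so
\[
\sum_{k\le n}\PP(\zeta>k)\ge\bE S_n^+\sim\sigma\sqrt{n/(2\pi)} .
\]
By Proposition \ref{Pmain}, $\sqrt n\,\bE(w_n\mid\F_0)\to E^\omega u_0$ in $L^1(\bP)$. The last display shows that $\EE u_0>0$. Finally, with $\Sigma=\sum_{j=1}^n\eta_je^{-S_j}$,
\[
w_n\le\int_0^\infty e^{\gamma_0-h}\exp(-e^{-h}\Sigma)\,dh\le\frac{2e^{\gamma_0}}{1+\Sigma}.
\]
If $\eta_0=0$, the density of $H_0$ is $\1_{\{0<h\le\rho_0\}}$, which gives the last claim.
\end{proof}

As a by-product we obtain the following result on the exit time $\tau_y=\inf\{k\ge1:y+S_k\le0\}$. It is not used later. For Markov walks with a spectral gap and moments of order greater than two, such asymptotics were proved in \cite{GLL18}, for every starting point.

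\begin{proposition}
For $y>0$ there is a finite $\F_0$-measurable $V(y)$ such that, for every bounded continuous $F$,
\[
\sqrt n\,\bE(F(S^{(n)});\tau_y>n\mid\F_0)\longrightarrow V(y)EF(B^+)\quad\text{in probability}.
\]
Almost surely, $V(y)>0$ for all sufficiently large integers $y$.
\end{proposition}

\begin{proof}
For integers $r,p\ge1$ let $A=\{S_{-r}\le\min(-y,S_{-r+1},\dots,S_0)-1/p\}$. By the central limit theorem and ergodicity, $\inf_{r\ge1}S_{-r}=-\infty$ almost surely. So these events cover $\Omega$ up to a null set. Let $P^\omega$ be $\1_A$ times the point mass at the path $y+S_n$ killed at $\tau_y$. Then (A2) and (A3) hold with $\gamma_0=y$.

Suppose that a starting time $j\le0$ contributes to $\OO([0,x])$. Then $S_i>S_j-y\ge-x$ for $j\le i\le0$, and $S_{j-r}\le S_i-1/p$ for $j-r<i\le0$. The values $S_{j-r}$ are therefore $1/p$-separated, and all but at most $r$ of them lie in $[-x,-1/p]$. Thus $\OO([0,x])\le r+px$, and Proposition \ref{Pmain} gives the convergence.

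Let $N$ be the event that $V(y)=0$ for all integers $y\ge1$. Lemma \ref{Llow} with $\eta_0=0$ gives $\bP(N)<1$. By Fatou's lemma,
\[
V(y)\ge\bE\big(V(y')\circ\theta;\ y+\rho_1\ge y'\mid\F_0\big).
\]
So $N\subset\theta^{-1}N$ up to a null set, and $\bP(N)=0$ by ergodicity. Since $V$ is non-decreasing, the last assertion follows.
\end{proof}

\section{Preparatory results for branching processes}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume Conditions \ref{C1}--\ref{C3}. For a positive matrix $M$, let $\Delta(M)<\infty$ be the diameter of $\{xM:x\ge0,\ x\ne0\}$ in Hilbert's projective metric
\[
(x,y)\mapsto\max_{i,j}\log\frac{x(i)y(j)}{x(j)y(i)}.
\]
Birkhoff's coefficient $\tanh(\Delta(M)/4)$ is submultiplicative \cite[Chapter 3]{Sen}. Hence the diameter of a product is at most that of any block of consecutive factors, and the ergodic theorem gives
\begin{equation}\label{birk}
\Delta(M_{-r+1}\cdots M_0)\longrightarrow0\quad\text{a.s. as } r\to\infty .
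\end{equation}
As in \cite{Hen}, the nested images of the simplex under these products shrink to an $\F_0$-measurable probability vector $v_0$. The vectors $v_n=v_0\circ\theta^n$ satisfy $v_{n-1}M_n=e^{\rho_n}v_n$. By the definition of $\kappa_n$,
\[
|\rho_n|\le\kappa_n,\qquad v_n(i)\ge e^{-2\kappa_n}.
\]
For a row vector $x\ge0$ we thus have $x\le e^{2\kappa_0}|x|v_0$ and $xM_1\ge e^{-\kappa_1}|x|v_1$, coordinatewise. Consequently
\begin{equation}\label{mean}
|x|\,e^{S_n-2\kappa_1}\le|xM_1\cdots M_n|\le|x|\,e^{S_n+2\kappa_0}.
\end{equation}
Together with $|v_0M_1\cdots M_n|=e^{S_n}$, this proves \eqref{SL}.

\begin{lemma}\label{Lvar}
Let $\Sigma_n=\sum_{j=1}^ne^{6\kappa_j-S_j}$. Under $P^\omega_z$, the variance of $|Z_n|$ is at most $|z|\,e^{2\kappa_0+2S_n}\Sigma_n$.
\end{lemma}

\begin{proof}
Let $y_j$ be the column of row sums of $M_{j+1}\cdots M_n$. Since $v_jy_j=e^{S_n-S_j}$, its entries are at most $e^{2\kappa_j+S_n-S_j}$. The sequence $(Z_jy_j)_{0\le j\le n}$ is a martingale ending at $|Z_n|$. Its $j$-th increment has variance at most
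\[
e^{\kappa_j}\,e^{4\kappa_j+2(S_n-S_j)}\,E_z^\omega|Z_{j-1}| .
\]
By \eqref{mean}, $E_z^\omega|Z_{j-1}|\le|z|e^{2\kappa_0+\kappa_j+S_j}$. It remains to sum over $j$.
\end{proof}

From now on $H_n=\log|Z_n|$ and $\HH_n=\sigma(Z_0,\dots,Z_n)$, so that $\zeta$ is the extinction time. Let $N_r^i$ be the vector of descendants in generation $0$ of a particle of type $i$ in generation $-r$. Define the $\F_0$-measurable quantities
\[
\pi_r=\min_{i,j}\frac{P^\omega(N_r^i(j)\ge2)}{E^\omega|N_r^i|},\qquad A_{r,p}=\{\pi_r\ge1/p\},\qquad r,p\ge1 .
\]

The following lemma links the branching process to Section \ref{S2}.

\begin{lemma}\label{Locc}
Let $z\ne0$. The events $A_{r,p}$ cover $\Omega$ up to a null set, and each kernel $\1_{A_{r,p}}P_z^\omega$ defines an admissible process. Under Condition \ref{C4}, so does $P_z^\omega$ itself.
\end{lemma}

\begin{proof}
\emph{Covering.} Since $\bE\rho_0=0$ and $\sigma>0$, almost surely $\rho_{-s}>0$ for some $s\ge1$. Then some type in generation $-s-1$ has two or more children with positive probability. As all mean matrices are positive, $\pi_{s+2}>0$.

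\emph{Properties \textup{(A2)} and \textup{(A3)}.} Take $\gamma_0=12\kappa_0+\log|z|$. Then (A2) follows from \eqref{mean}. Let $K=\max_{0\le j\le n}\kappa_j$. By Lemma \ref{Lvar}, \eqref{mean} and Chebyshev's inequality, for every $x\ne0$,
\[
P_x^\omega\big(|Z_j|<\tfrac12|x|e^{S_j-2K}\text{ for some }j\le n\big)\le\frac{4n^2e^{12K-L_n}}{|x|}.
\]
With the Markov property under $P_z^\omega$, this gives (A3).

\emph{Property \textup{(A1)}.} Fix $\omega$ and $x\ge0$, and put $\lambda=e^{-x}/2$. Mark each particle of generation $0$ independently with probability $\lambda$. For a particle of type $i$ in generation $-k$, let $q_k(i)>0$ be the probability of having a descendant in generation $0$. Let $\tilde q_k(i)$ be the probability of having a marked one. Set
\[
q_k^*=\max_iq_k(i),\qquad\lambda_k=\min_i\frac{\tilde q_k(i)}{q_k(i)}\le1 .
\]
Note that $\lambda_0=\lambda$. A population of at most $e^x$ particles has no mark with probability at least $1/2$. Hence
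\begin{equation}\label{O1}
P_z^\omega(1\le|Z_k|\le e^x)\circ\theta^{-k}\le2\sum_iz(i)\big(q_k(i)-\tilde q_k(i)\big)\le2|z|(1-\lambda_k)q_k^* .
\end{equation}

Consider a particle of type $i$ in generation $-k-r$. Let $\Xi_i$ count its descendants in generation $-k$ that have descendants in generation $0$. Then $q_{k+r}(i)=P^\omega(\Xi_i\ge1)$. Since $\tilde q_k\ge\lambda_kq_k$,
\[
\tilde q_{k+r}(i)\ge E^\omega\big(1-(1-\lambda_k)^{\Xi_i}\big)\ge\lambda_kP^\omega(\Xi_i\ge1)+\lambda_k(1-\lambda_k)P^\omega(\Xi_i\ge2).
\]
With $\psi_{k,r}=\min_iP^\omega(\Xi_i\ge2\mid\Xi_i\ge1)$, this gives
\[
\lambda_{k+r}\ge\lambda_k\big(1+(1-\lambda_k)\psi_{k,r}\big).
\]
In particular $\lambda_k$ is non-decreasing. As $\log(1+t)\ge t/2$ on $[0,1]$,
\begin{equation}\label{O2}
\sum_{k\ge0}(1-\lambda_k)\psi_{k,r}\le2\sum_{k\ge0}\log\frac{\lambda_{k+r}}{\lambda_k}\le2r\log\frac1\lambda\le2r(1+x).
\end{equation}

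Let $j$ be a type with $q_k(j)=q_k^*$. Then
\[
P^\omega(\Xi_i\ge2)\ge(q_k^*)^2\,P^\omega(N^i_r(j)\ge2)\circ\theta^{-k},\qquad
P^\omega(\Xi_i\ge1)\le q_k^*\,(E^\omega|N_r^i|)\circ\theta^{-k}.
\]
So $\psi_{k,r}\ge q_k^*\,\pi_r\circ\theta^{-k}$. For the kernel $\1_{A_{r,p}}P_z^\omega$, inequalities \eqref{O1} and \eqref{O2} now give
\[
\OO([0,x])\le4|z|\,p\,r\,(1+x).
\]

\emph{The case of Condition \ref{C4}.} Under (b) we have $\pi_1\ge\ee_0$, and there is nothing more to prove. Assume (a), and take $r=1$. Given the number $\xi$ of children, $\Xi$ is binomial with parameters $\xi$ and $q=q_k$. The function $t(n)=1-(1-q)^n$ is increasing and subadditive. Splitting the children into two groups, we get
\[
P^\omega(\Xi\ge2\mid\xi)\ge t(\lfloor\xi/2\rfloor)^2\ge t(\xi)^2/9\quad\text{on }\{\xi\ge2\}.
\]
Also $P^\omega(\Xi\ge2)\ge q^2P^\omega(\xi\ge2)$. Therefore
\[
P^\omega(\Xi\ge1)^2\le2E^\omega(t(\xi)^2;\xi\ge2)+2q^2P^\omega(\xi=1)^2\le(18+2/\ee_0)P^\omega(\Xi\ge2).
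\]
This means that $q_{k+1}\le c\,\psi_{k,1}$. Since $1-\lambda_{k+1}\le1-\lambda_k$, property (A1) follows again from \eqref{O1} and \eqref{O2}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

Apply Proposition \ref{Pmain} with $l=0$ to the kernels of Lemma \ref{Locc}. We obtain a finite $\F_0$-measurable $u(z)\ge0$ such that
\begin{gather*}
\sqrt n\,\EE_z^0\big(F(S^{(n)});Z_n\ne0\big)\longrightarrow u(z)EF(B^+),\\
\sqrt n\,\PP_z^0\Big(\max_{k\le n}\big|\log|Z_k|-S_k\big|>\ee\sqrt n,\ Z_n\ne0\Big)\longrightarrow0
\end{gather*}
in $L^1$ on each $A_{r,p}$, and hence in probability. Under Condition \ref{C4} the convergence holds in $L^1(\bP)$. Since $B^+(1)$ has the Rayleigh law, both theorems follow once we show that $u(z)>0$ almost surely.

Let $\mathbf e=(1,\dots,1)$. As $\mathbf e\ge v_0$, we have $E^\omega_{\mathbf e}|Z_n|\ge e^{S_n}$. The Cauchy--Schwarz inequality and Lemma \ref{Lvar} give
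\[
P_{\mathbf e}^\omega(Z_n\ne0)\ge\frac1{1+d\,e^{2\kappa_0}\Sigma_n}.
\]
Take $w_n$ from Lemma \ref{Llow} with $\eta_0=e^{6\kappa_0}$. The right side is at least $w_n$ times a positive $\F_0$-measurable factor that does not depend on $n$. Hence $\bP(u(\mathbf e)>0)>0$.

Next, let $a=\min_{i,j}P^\omega(\xi_1^i(j)\ge1)>0$. By following one child of the type most likely to survive, we get, for every $z\ne0$,
\[
P_z^\omega(Z_n\ne0)\ge\frac ad\,P_{\mathbf e}^\omega(Z_{n-1}\ne0)\circ\theta .
\]
Condition on $\F_1$ and then on $\F_0$. Fatou's lemma, along an almost surely convergent subsequence, gives
\begin{equation}\label{pos}
u(z)\ge d^{-1}\,\bE\big(a\cdot u(\mathbf e)\circ\theta\mid\F_0\big).
\end{equation}
With $z=\mathbf e$, this shows that $N=\{u(\mathbf e)=0\}$ is contained in $\theta^{-1}N$ up to a null set. Since $\bP(N)<1$, ergodicity gives $\bP(N)=0$. Then \eqref{pos} gives $u(z)>0$ almost surely.\qed

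\section{Proof of Theorem \ref{T3}}\label{S5}

We work with one of the admissible kernels of Lemma \ref{Locc}, and $\PP$ is the corresponding measure. In particular $w_0\le1$. For $1\le j\le\zeta$, define the relative error made at step $j$ by
\[
\delta_j=\max_i\Big|\frac{Z_j(i)}{(Z_{j-1}M_j)(i)}-1\Big|,
\]
and put $\delta_j=0$ for $j>\zeta$. Given $Z_{j-1}$, each $Z_j(i)$ has mean at least $|Z_{j-1}|e^{-\kappa_j}$ and variance at most $|Z_{j-1}|e^{\kappa_j}$. So, on $\{\zeta\ge j\}$,
\begin{equation}\label{delta}
E^\omega(\delta_j\mid\HH_{j-1})\le d\,e^{2\kappa_j-H_{j-1}/2}.
\end{equation}
If $l\le k<\zeta$ and $\sum_{l<j\le k}\delta_j\le\ee<1$, then, coordinatewise,
\begin{equation}\label{squeeze}
(1-\ee)\,Z_lM_{l+1}\cdots M_k\le Z_k\le e^\ee\,Z_lM_{l+1}\cdots M_k .
\end{equation}

We first show that, on the survival event, the errors made after a large time have a small sum.

\begin{lemma}\label{Lerr}
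For every $\ee>0$,
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\sqrt n\,\PP\Big(\sum_{l<j\le n}\delta_j>\ee,\ \zeta>n\Big)=0 .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lneg} to $J^l_k=\min(1,2\sum_{l<j\le k}\delta_j)$.

(i) Let $a=(\Gamma_m+R_m)\circ\theta^k$ and work on $\{\zeta>k\}$. By (A3), $H_{k+j}\ge H_k-a$ for all $j\le m$, except with probability at most $e^{a-H_k}$. Since $\sum_{j=1}^me^{2\kappa_{k+j}}\le e^a$, inequality \eqref{delta} gives
\[
E^\omega(J^l_{k+m}-J^l_k\mid\HH_k)\le c\min\big(1,e^{(3a-H_k)/2}\big).
\]
Integrate the right side over $\{\zeta>k\}$ under $P^\omega$, compose with $\theta^{-k}$, and sum over $k\ge0$. The resulting series does not depend on $l$. By \eqref{intO} it is at most $c(1+\Gamma_m+R_m)$, whose norm is at most $c\sqrt m$. The first $m$ terms in the definition of $a_m(J^l)$ are covered by point 1 of Lemma \ref{Lbasic}. Hence $a_m(J^l)\le c\sqrt m$. For $l\ge m$, only the terms $k>l-m$ of the series are needed. So $a_m(J^l)\to0$ by dominated convergence.

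(ii) Suppose that $k<\zeta$ and $J_k^l>J_{k-1}^l$. Then $k>l$ and $\sum_{l<j<k}\delta_j<1/2$. By \eqref{squeeze} and \eqref{mean},
\[
H_{k-1}\ge H_l+S_{k-1}-S_l-2\kappa_{l+1}-1 .
\]
The increments of $J^l$ add up to at most $1$. So the expectation in (ii) is at most
\begin{multline*}
\EE\big((S_l-H_l)^++2\kappa_{l+1}+1;\ \zeta>l\big)\\
+\sum_{k>l}\EE\Big((\kappa_k+H_{k-1})\min\big(1,2d\,e^{2\kappa_k-H_{k-1}/2}\big);\ \zeta\ge k\Big).
\end{multline*}
By stationarity and \eqref{intO}, the series taken over all $k\ge1$ is at most $c\,\bE(1+\kappa_1)^2$. Its tail therefore tends to $0$. Next,
\[
\EE(2\kappa_{l+1}+1;\zeta>l)\le c\,\PP(\zeta>l)^{1/2}\longrightarrow0 .
\]
Finally, $(S_l-H_l)^+\le R_l$ on $\{\zeta>l\}$. So $\EE((S_l-H_l)^+;\zeta>l)\to0$, by the second assertion of Proposition \ref{Pmain} and point 3 of Lemma \ref{Lbasic}.
\end{proof}

We also need the contraction \eqref{birk} on the survival event.

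\begin{lemma}\label{Lcontr}
Let $\ee>0$ and $C_l=\{\Delta(M_{l+1}\cdots M_{2l})>\ee\}$. Then
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\sqrt n\,\PP(C_l,\ \zeta>n)=0 .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lneg} to $J_k^l=\1_{C_l}\1_{\{k\ge2l\}}$. We have
\[
a_m(J^l)\le\Big\|\sum_{k=2l}^{2l+m-1}w_k\circ\theta^{-k}\Big\|_2,
\]
so (i) follows from Lemma \ref{Lbasic} and $\|w_k\|_2\to0$.

Let $r=\lfloor l/2\rfloor$, and let $g_r$ be the indicator of $\{\Delta(M_{-r+1}\cdots M_0)>\ee\}$. Then $\1_{C_l}\le g_r\circ\theta^k$ for $2l-r<k\le2l$. By \eqref{transport} and \eqref{birk},
\[
\sqrt l\,\PP(C_l,\ \zeta>2l)\le c\|g_r\|_2\longrightarrow0 .
\]
With point 3 of Lemma \ref{Lbasic}, this gives $\EE(S_{2l}^+;C_l,\zeta>2l)\to0$, which is (ii).
\end{proof}

We now prove Theorem \ref{T3}. Let $W_k=|Z_k|e^{-S_k}$ and $0<\ee\le1/2$. Suppose that $\zeta>n\ge2l$, that $\sum_{l<j\le n}\delta_j\le\ee$, and that $C_l$ does not occur. The vectors $Z_lM_{l+1}\cdots M_{2l}$ and $v_{2l}$ are then at projective distance at most $\ee$. By \eqref{squeeze}, there is $b>0$ such that
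\[
(1-\ee)\,b\,v_k\le e^{-S_k}Z_k\le e^{2\ee}\,b\,v_k,\qquad 2l\le k\le n .
\]
It follows that
\begin{equation}\label{frozen}
e^{-4\ee}W_{2l}\,v_k\le e^{-S_k}Z_k\le e^{4\ee}W_{2l}\,v_k,\qquad2l\le k\le n .
\end{equation}
By Lemmas \ref{Lerr} and \ref{Lcontr},
\begin{equation}\label{frozen2}
\lim_{l\to\infty}\limsup_{n\to\infty}\sqrt n\,\PP\big(\zeta>n\text{ and \eqref{frozen} fails}\big)=0 .
\end{equation}
Since $u(z)>0$, this proves the assertion about $Z_n/|Z_n|$.

Consider the random finite measures on $\mathbb R$
\[
Q_{n,k}=\sqrt n\,\PP(\log W_k\in\cdot\,,\ \zeta>n\mid\F_0),\qquad k\le n .
\]
Proposition \ref{Pmain}, applied with $\G_{2l}$, shows that $Q_{n,2l}$ converges in mean for the total variation distance as $n\to\infty$. By \eqref{frozen2}, the mean bounded Lipschitz distance between $Q_{n,n}$ and $Q_{n,2l}$ tends to $0$ as $n\to\infty$ and then $l\to\infty$. So $(Q_{n,n})$ is a Cauchy sequence in mean for this distance.

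The finite positive measures on $\mathbb R$ form a complete separable space for the bounded Lipschitz distance. Hence, on each $A_{r,p}$, the measures $Q_{n,n}$ converge in mean to a random measure on $\mathbb R$ of total mass $u(z)$. Under Condition \ref{C4} this holds on all of $\Omega$. Dividing the limit by $u(z)$ and taking its image under the exponential map gives $\mu_z$.\qed

\medskip
For Markovian environments, the final state of the chain can be included, as in \cite{GLL22}.

\begin{proposition}\label{Pjoint}
Assume Conditions \ref{C1}--\ref{C3} and let the environment be Markovian. Let $g$ be a bounded measurable function such that $\bE(g(X_n)\mid X_0)\to\nu(g)$ almost surely. Then the factor $g(X_n)$ may be inserted in the expectations of Theorems \ref{T2} and \ref{T3}, and the limits are multiplied by $\nu(g)$.
\end{proposition}

\begin{proof}
We may assume that $\nu(g)=0$. It suffices to treat $\Phi_n=F(S^{(n)})$ and $\Phi_n=\varphi(\log W_n)$, with $F$ and $\varphi$ bounded and Lipschitz. Let $(1-2\alpha)n\le k\le(1-\alpha)n$. By Proposition \ref{Pmain}, the continuity of $B^+$ and \eqref{frozen2},
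\[
\lim_{\alpha\to0}\limsup_{n\to\infty}\ \max_k\ \sqrt n\,\EE\big|\Phi_n\1_{\{\zeta>n\}}-\Phi_k\1_{\{\zeta>k\}}\big|=0 .
\]
Put $g_n^*=\sup_{j\ge\alpha n}|\bE(g(X_j)\mid X_0)|$. Then $\|g_n^*\|_2\to0$, and
\[
\big|\EE(\Phi_k\,g(X_n);\zeta>k\mid\G_k)\big|\le c\,g_n^*\circ\theta^k\,\1_{\{\zeta>k\}} .
\]
By \eqref{transport}, the expectation of the right side, averaged over $k$, is $o(n^{-1/2})$. Hence $\sqrt n\,\EE(\Phi_ng(X_n);\zeta>n\mid\F_0)\to0$ in $L^1(\PP)$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}

Let the offspring law in generation $n$ be geometric, with generating function $s\mapsto1/(1+e^{\rho_n}(1-s))$, where $\rho_0$ is bounded. Conditions \ref{C2} and \ref{C4} hold. Composing the generating functions gives
\[
P^\omega_1(Z_k\ne0)=\Big(\sum_{j=0}^ke^{-S_j}\Big)^{-1}.
\]
Put $T_k=\sum_{j=0}^ke^{-S_{-j}}$. The ratios $T_k/T_{k-1}$ are bounded, so
\[
P^\omega_1(Z_k\ne0)\circ\theta^{-k}=1-\frac{T_{k-1}}{T_k}\ge c\log\frac{T_k}{T_{k-1}} .
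\]
Summing and taking expectations, we get
\[
\sum_{k=1}^n\PP_1(Z_k\ne0)\ge c\,\bE\log T_n\ge c\,\bE S_n^+ .
\]
It therefore suffices to find a bounded centred ergodic sequence $(\rho_n)$ for which the weighted series converges and $\bE S_n^+/\sqrt n\to\infty$.

Let $(g_k)_{k\in\mathbb Z}$ be i.i.d.\ standard Gaussian variables, and $\F_n=\sigma(g_k,\,k\le n)$. Let
\[
U_k^j=2^{-j}(g_k+g_{k-1}+\dots+g_{k-2^j+1}),
\]
and let $\widetilde U_k^j$ be the point of $[-2^{-j/4},2^{-j/4}]$ nearest to $U_k^j$. Set
\[
b_j=2^{-j/2}\sum_{n\ge1}a_nn^{-3/2}\min(n,2^j).
\]
Since $a_n\to0$, we have $b_j\to0$. Choose an infinite set $\mathcal J$ of positive integers with $\sum_{j\in\mathcal J}b_j<\infty$, and put $\rho_k=\sum_{j\in\mathcal J}\widetilde U_k^j$. This sequence is bounded, centred and ergodic.

We have $\|\widetilde U_k^j\|_2\le2^{-j/2}$, and $\bE(\widetilde U_k^j\mid\F_0)=0$ for $k\ge2^j$. Hence
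\[
\sum_{n\ge1}a_nn^{-3/2}\|\bE(S_n\mid\F_0)\|_2\le\sum_{j\in\mathcal J}b_j<\infty .
\]

Let $S_n'=\sum_{k=1}^n\sum_{j\in\mathcal J}U_k^j$, which is a centred Gaussian variable. For each $j$, the sequence $(U_k^j-\widetilde U_k^j)_k$ is centred and $2^j$-dependent. Therefore
\[
\|S_n-S_n'\|_2\le\sum_j(2^{j+1}n)^{1/2}\,\|U^j_0-\widetilde U^j_0\|_2=\sqrt{2n}\,\sum_j\big\|(|g_0|-2^{j/4})^+\big\|_2\le c\sqrt n .
\]
Each $j\in\mathcal J$ contributes to $n^{-1}\operatorname{Cov}(S_n',g_1+\dots+g_n)$ a non-negative term that tends to $1$. As $\mathcal J$ is infinite, $\|S_n'\|_2/\sqrt n\to\infty$. Thus
\[
\frac{\bE S_n^+}{\sqrt n}\ge\frac{\|S_n'\|_2}{\sqrt{2\pi n}}-c\longrightarrow\infty,
\]
which completes the proof.\qed

\end{document}
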